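\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\NLS}{(\textup{NLS}_\sigma)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The threshold for fractional NLS]{On the Sobolev Threshold for Fractional Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\sigma\in(0,1)\setminus\{\frac12\}$ and $p>1$, we study the equation
$$i\partial_tu+(-\Delta)^\sigma u\pm|u|^{p-1}u=0$$
in $H^s(\R^d)$, without symmetry assumptions. We show that the threshold for solving it by iteration is
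$$s_*=\frac d2-\frac{2\sigma}{\max\{p-1,\ 4/d,\ \min\{2,4-4\sigma\}\}}.$$
The problem is locally well-posed for $s>s_*$ if the nonlinearity is smooth enough, and the first Picard iterate is unbounded for $s<s_*$. When $d\geq3$ and $\sigma>\frac12$, we also obtain critical well-posedness and small data scattering for $p>1+\max\{4/d,4-4\sigma\}$. This range includes non-radial energy-critical equations in every dimension $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\geq1$, $p>1$, $\mu=\pm1$ and $\sigma\in(0,1)\setminus\{\frac12\}$. This paper is about the initial value problem
\begin{equation}\tag{$\textup{NLS}_\sigma$}
i\partial_tu+(-\Delta)^\sigma u+\mu|u|^{p-1}u=0,\qquad u(0)=u_0\in H^s(\R^d),
\end{equation}
which originates in Laskin's fractional quantum mechanics \cite{La}. We write $F(u)=|u|^{p-1}u$ and $S(t)=e^{it(-\Delta)^\sigma}$. By a solution we mean a solution of
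$$u=S(t)u_0+i\mu\,\cI F(u),\qquad \cI G(t):=\int_0^tS(t-t')G(t')\,dt'.$$

The Strichartz estimates for $S(t)$ lose derivatives \cite{COX}. Hong and Sire \cite{HS} got around this loss by placing the solution in $L^{p-1}_tL^\infty_x$. For $d\geq2$, they proved local well-posedness above the scaling regularity when $p\geq3$, and at the scaling regularity, with small data scattering, when $p>3$. Dinh \cite{D} extended the subcritical theory to all $p>1$, under a smoothness condition on $F$, in the range
\begin{equation}\label{dinh}
s>\frac d2-\frac{2\sigma}{\max\{p-1,2\}}\quad(d\geq2),\qquad s>\frac12-\frac{2\sigma}{\max\{p-1,4\}}\quad(d=1).
\end{equation}
He left open the critical problem for $p\leq3$. To our knowledge, these are the best results available for general data when $d\geq2$.

More is known under symmetry assumptions. Radial data satisfy Strichartz estimates without loss \cite{GW}, which leads to a radial energy-critical theory \cite{GSWZ}; see also \cite{GLNY} for the critical cubic equation with angular regularity. In one dimension, the cubic equation is treated in \cite{CHKL}, and Bhimani and Hyakuna \cite{BH} recently used local smoothing to reach the critical quintic case when $\sigma>\frac12$.

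Three exponents govern our results:
$$s_c=\frac d2-\frac{2\sigma}{p-1},\qquad s_g=\frac{d(1-\sigma)}2,\qquad s_h=\frac d2-\frac{\sigma}{\min\{1,2-2\sigma\}}.$$
The first comes from scaling. The second is the $d$-dimensional form of the pseudo-Galilean exponent $\frac{1-\sigma}2$ of \cite{HS}. The third comes from a high-low interaction, in which a low frequency wave refocuses again and again along the path of a high frequency packet. We set
$$m=p-1,\qquad m_*=\max\Big\{\frac4d,\ \min\{2,4-4\sigma\}\Big\},$$
and
\begin{equation}\label{sstar}
s_*=\max\{s_c,s_g,s_h\}=\frac d2-\frac{2\sigma}{\max\{m,m_*\}}>0.
\end{equation}
Since $F$ has limited smoothness, the positive results assume that
\begin{equation}\label{R}
s<p,\quad\text{or $p$ is an odd integer.}
\end{equation}

\subsection*{Main results}
We show that $s_*$ is the threshold for the perturbative theory of $\NLS$. In the statements, $I=[0,T)$, and $Y^s(I)\subset L^\infty(I;H^s)$ is the space defined in Section 2.

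\begin{theorem}[Local well-posedness in subcritical cases]\label{sub}
Let $s>s_*$ satisfy \eqref{R}, and let $R>0$. There is $T>0$ such that every $u_0$ with $\|u_0\|_{H^s}\leq R$ has a unique solution $u\in C(I;H^s)\cap Y^s(I)$. The map $u_0\mapsto u$ is H\"older continuous from this ball to $L^\infty(I;H^s)$, and
\begin{equation}\label{pth}
\sup_{t\in I}\|u(t)-S(t)u_0\|_{H^s}\leq C\|u_0\|_{H^s}^p.
\end{equation}
\end{theorem}

The range $s>s_*$ is strictly larger than \eqref{dinh} whenever $d\geq3$, $\sigma>\frac12$ and $p<3$. In all other cases the two ranges agree. For instance, if $d=3$, $\sigma=\frac34$ and $p=2$, the threshold drops from $\frac34$ to $\frac38$. As $\sigma\to1$, $s_*$ tends to the classical value $\max\{s_c,0\}$, whereas for $d\geq3$ and $p<3$ the bound \eqref{dinh} tends to $\frac d2-1$.

\begin{theorem}[Local well-posedness in critical cases]\label{crit}
Suppose that
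$$d\geq3,\qquad\tfrac12<\sigma<1,\qquad p>1+\max\{\tfrac4d,\ 4-4\sigma\},$$
and that $s=s_c$ satisfies \eqref{R}. Every element of $H^{s_c}$ has a neighborhood $\mathcal U$ and a time $T>0$ such that each $u_0\in\mathcal U$ has a unique solution in $C(I;H^{s_c})\cap Y^{s_c}(I)$. The solution depends continuously on $u_0$ in this space.
\end{theorem}

\begin{theorem}[Small data scattering]\label{scat}
Under the hypotheses of Theorem \ref{crit}, there is $\varepsilon>0$ with the following property. If $u_0\in H^{s_c}$ and $\|u_0\|_{\dot H^{s_c}}<\varepsilon$, then the solution is global, and there are $u_\pm\in H^{s_c}$ such that
$$\|u(t)-S(t)u_\pm\|_{H^{s_c}}\to0\quad\text{as }t\to\pm\infty.$$
\end{theorem}

The lower bound on $p$ in these two theorems is always less than $3$. They therefore cover the cubic equation, and also the following case.

\begin{corollary}[Energy-critical equation]\label{energy}
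Let $d\geq3$, $p=\frac{d+2\sigma}{d-2\sigma}$ and
$$\sigma_d=\frac{d+3-\sqrt{d^2-2d+9}}4\in\Big(\frac12,1\Big).$$
If $\sigma>\sigma_d$, then $\NLS$ is locally well-posed in $H^\sigma$ and small data scatter. If $\sigma<\sigma_d$, then $\sigma<s_*$, so that Theorem \ref{ill1} below applies with $s=\sigma$.
\end{corollary}

For this equation, the condition $p>3$ of \cite{HS,D} allows only $d=3$ and $\sigma>\frac34$ among the dimensions $d\geq3$. By comparison, $\sigma_3=\frac{3-\sqrt3}2\approx0.634$.

The last two theorems show that these results are optimal, up to endpoints.

\begin{theorem}[Unboundedness of the first iterate]\label{ill1}
Let $s<s_*$ and $0<T<\infty$. Then
$$\sup_{0\neq f\in\mathcal S(\R^d)}\|f\|_{H^s}^{-p}\,\Big\|\int_0^TS(-t)F(S(t)f)\,dt\Big\|_{H^s}=\infty.$$
If some $s_1>s_*$ satisfies \eqref{R}, then, for any $C$, the bound \eqref{pth} fails for $H^{s_1}$ solutions with arbitrarily small Schwartz data.
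\end{theorem}

\begin{theorem}[Failure of uniform continuity]\label{ill2}
Suppose that $p>\frac d2$ or that $p$ is an odd integer, and let $s<\max\{s_c,s_g\}$. There are $k>\frac d2$ and $c>0$ with the following property. For every $R>0$ there are times $t_n\to0$ and solutions $u_n,\tilde u_n\in C([0,t_n];H^k)$, with Schwartz data of $H^s$ norm at most $R$, such that
$$\|u_n(0)-\tilde u_n(0)\|_{H^s}\to0,\qquad\|u_n(t_n)-\tilde u_n(t_n)\|_{H^s}\geq cR.$$
\end{theorem}

Hong and Sire proved ill-posedness for $s_c<s<0$ when $d\leq3$ and $\sigma>\frac d4$, and they expected it to persist up to $s=\frac{1-\sigma}2$. For $d=1$, $p=3$ and $\sigma>\frac12$, see \cite{CHKL}. Theorem \ref{ill2} confirms their expectation when $p>\frac d2$, and it reaches the larger exponent $s_g$ when $d\geq2$.

\begin{remark}
$(i)$ We have $s_*=\max\{s_c,s_g\}$ if $d\leq2$, or $\sigma\geq1-\frac1d$, or $m\geq\min\{2,4-4\sigma\}$. In these cases, under the stated smoothness conditions, $s_*$ is also the threshold for uniform continuity of the flow. In the remaining window $\max\{s_c,s_g\}\leq s<s_h$, we prove only the weaker statement of Theorem \ref{ill1}.

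$(ii)$ We do not treat the endpoint $s=s_*$ when $m\leq m_*$, and we do not rule out a merely continuous flow below $s_*$.
\end{remark}

The main new ingredient is Proposition \ref{key}, a weighted $L^2$ estimate with weight $|u|^{p-1}$ and no loss of derivatives. It takes the place of the $L^{p-1}_tL^\infty_x$ bound. Its proof combines the dispersion of the high frequency wave with local smoothing for the \emph{low} frequency wave, observed from the frame in which the high frequency wave is at rest.

Several of our tools are borrowed. The function spaces and the transfer argument come from \cite{KT,HHK}, and the local smoothing computation is that of \cite{KPV}. Dyadic $TT^*$ arguments with time-dependent weights appear in \cite{KS}. Frequency cubes and a high-low gain are used for NLS on tori in \cite{HTT}. The closest work in spirit is that of Kwak and Kwon \cite{KK}, who use such a gain and Galilean invariance to treat small non-algebraic powers on tori, also under the condition $s<p$. We further use a form of Bony's linearization \cite{Bo} and Tao's frequency envelopes \cite{T}. Testing the first iterate follows \cite{B,MST}. Theorem \ref{ill2} uses the small dispersion method of \cite{CCT} and the pseudo-Galilean transformation of \cite{HS}.

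\section{Strichartz Estimates}

From now on,
$$\alpha=2\sigma,\qquad\beta=2-\alpha,\qquad\omega(\xi)=|\xi|^\alpha,\qquad\gamma(K,N)=\min\{K/N,N/K\}.$$
Let $\psi$ be a smooth radial function with $0\leq\psi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $P_1=\psi(D)$ and $P_N=\psi(D/N)-\psi(2D/N)$ for $N=2,4,8,\dots$, and write $u_N=P_Nu$. Double integrals are over $I\times\R^d$ unless stated otherwise. Implicit constants in Sections 2--4 do not depend on $I=[0,T)$.

\begin{proposition}[Strichartz estimates \cite{COX}; see also {\cite[Section 2]{D}}]\label{str}
Let $2<q<\infty$, $2\leq r\leq\infty$ and $\frac2q+\frac dr\leq\frac d2$. If $N>0$ and $\hat f$ is supported in $\{|\xi|\leq2N\}$, then
$$\|S(t)f\|_{L^q_tL^r_x}\lesssim N^{\frac d2-\frac dr-\frac\alpha q}\|f\|_{L^2}.$$
\end{proposition}

The references state this for annuli. The version for balls follows by summation, because the exponent of $N$ is at least $\beta/q>0$.

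\subsection{Function spaces}
Let $V$ be the Banach space of right-continuous functions $u:I\to L^2$ for which
$$\|u\|_V=\sup_t\|u(t)\|_{L^2}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|S(-t_j)u(t_j)-S(-t_{j-1})u(t_{j-1})\|_{L^2}^2\Big)^{1/2}$$
is finite. We define
$$\|u\|_{Y^s}=\Big(\sum_NN^{2s}\|u_N\|_V^2\Big)^{1/2},\qquad\|G\|_{\cN}=\sup_{\|z\|_{Y^0}\leq1}\iint|G|\,|z|.$$
These norms are invariant under spatial translations. A Fourier multiplier acts on $V$ with norm at most the supremum of its symbol. Also, $\|S(t)f\|_V=\|f\|_{L^2}$ and $\|u\|_{L^\infty_tH^s_x}\lesssim\|u\|_{Y^s}$.

\begin{lemma}[Step decomposition \cite{KT,HHK}]\label{step}
If $\|u\|_V\leq1$, then $u=\sum_{n\geq0}u^{(n)}$ in $L^\infty_tL^2_x$, where
$$u^{(n)}=\sum_j\mathbf 1_{I_{n,j}}(t)S(t)f_{n,j}.$$
For each $n$, there are $O(4^n)$ disjoint intervals $I_{n,j}$, and $\|f_{n,j}\|_{L^2}\lesssim2^{-n}$. The $f_{n,j}$ inherit the Fourier support of $u$.
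\end{lemma}

\begin{proof}
Let $g(t)=S(-t)u(t)$. Set $t_0=0$ and $t_{j+1}=\inf\{t>t_j:\|g(t)-g(t_j)\|_{L^2}>2^{-n}\}$. By right-continuity, each increment has norm at least $2^{-n}$, so there are at most $4^n$ of them. The step function $g_n$ equal to $g(t_j)$ on $[t_j,t_{j+1})$ is within $2^{-n}$ of $g$. Take $u^{(n)}=S(t)(g_n-g_{n-1})$, with $g_{-1}=0$.
\end{proof}

If $q,r$ are as in Proposition \ref{str} and $u$ has frequencies $|\xi|\leq2N$, it follows that
\begin{equation}\label{strV}
\|u^{(n)}\|_{L^q_tL^r_x}\lesssim2^{-n(1-\frac2q)}N^{\frac d2-\frac dr-\frac\alpha q},\qquad\|u\|_{L^q_tL^r_x}\lesssim N^{\frac d2-\frac dr-\frac\alpha q}\|u\|_V.
\end{equation}

\begin{lemma}[Duhamel estimate]\label{duh}
Let $G\in L^b(I\times\R^d)$ with $1<b\leq2$. Then each $P_N\cI G$ is continuous with values in $L^2$, and
$$\|\cI G\|_{Y^0}\lesssim\|G\|_{\cN},\qquad\|P_N\cI G\|_V\lesssim\|P_NG\|_{\cN}\lesssim\|G\|_{\cN}.$$
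\end{lemma}

\begin{proof}
By Bernstein's inequality, $P_NG\in L^b_tL^2_x$, which gives continuity. For finitely many $N$, choose finite families of disjoint half-open intervals $I_{N,j}$, and put
$$f_{N,j}=\int_{I_{N,j}}S(-t)P_NG\,dt,\qquad z=\sum_{N,j}\mathbf 1_{I_{N,j}}S(t)P_Nf_{N,j}.$$
With $A^2=\sum\|f_{N,j}\|_{L^2}^2$, we have $\|z\|_{Y^0}\lesssim A$ and $A^2=\iint G\bar z$. Hence $A\lesssim\|G\|_{\cN}$. Since $\cI G(0)=0$, this proves the first bound. The second follows by applying the first to $P_NG$, and the third from translation invariance.
\end{proof}

\subsection{A weighted estimate without loss}

\begin{proposition}[Weighted Strichartz estimate]\label{key}
Let $d\geq3$, $\frac12<\sigma<1$ and $\ell>m_*=\max\{\frac4d,2\beta\}$. There is $\delta>0$ such that, for all dyadic $K,N\geq1$,
$$\iint|u_K|^\ell|w_N|^2\lesssim\gamma(K,N)^\delta K^{\frac{d\ell}2-\alpha}\|u_K\|_V^\ell\|w_N\|_V^2.$$
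\end{proposition}

\begin{proof}
Since $m_*<2$, Bernstein's inequality reduces the case $\ell>2$ to the case $\ell=2$. So assume $\ell\leq2$. Rescale to $K=1$ and rename $N/K$ as $N$. We then have functions $u,w$ with $\|u\|_V=\|w\|_V=1$, where $u$ has frequencies $|\xi|\leq2$ and $w$ has frequencies $|\xi|\leq2N$. If $N>1$, then $w$ also has frequencies $|\xi|\geq N/2$. We must show that
$$\iint|u|^\ell|w|^2\lesssim\min\{N,N^{-1}\}^\delta.$$

\emph{Step 1: a bound with loss.} Take $q>2$ and $r$ with $\frac2q+\frac dr=\frac d2$, and set $\frac1a=1-\frac2q$ and $\frac1b=1-\frac2r$. Choose $q$ so close to $2$ that $\ell a>2$. Since $\frac2{\ell a}+\frac d{\ell b}=\frac2\ell<\frac d2$, the estimate \eqref{strV} bounds $u$ in $L^{\ell a}_tL^{\ell b}_x$. By H\"older's inequality and \eqref{strV} for $w$,
\begin{equation}\label{crude}
\big\||u|^{\ell/2}w^{(n)}\big\|_{L^2_{t,x}}\lesssim N^{\beta/q}2^{-n(1-\frac2q)}.
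\end{equation}
Summing in $n$ settles the case of bounded $N$. From now on, $N$ is large.

\emph{Step 2: local smoothing in a moving frame.} Extend $u$ by zero outside $I$, and define
$$u^*(t,x)=\Big(\int\la y\ra^{-d-1}|u(t,x-y)|^2dy\Big)^{1/2},\qquad W=(u^*)^\ell.$$
The frequency localization of $u$ gives $|u|\lesssim u^*$. Moreover,
\begin{equation}\label{slow}
W(t,x+y)\lesssim\la y\ra^{d+1}W(t,x).
\end{equation}
Let $|v|\sim N^{\alpha-1}=N^{1-\beta}$ and $R\geq1$. Let $Q$ be the product of a time interval of length $N^\beta R$ and a cube of side $R$. We claim that
\begin{equation}\label{box}
\|u^*(t,x-tv)\|_{L^2(Q)}\lesssim(RN^{\beta-1})^{1/2}\log N.
\end{equation}

Choose coordinates $x=(x_1,x')$ in which $v=|v|e_1$. We have $|\nabla\omega|\leq4\leq|v|/2$ on the ball $\{|\xi|\leq2\}$. Thus $\xi\mapsto(\omega(\xi)-|v|\xi_1,\xi')$ is injective on this ball, with Jacobian at least $|v|/2$ in modulus. If $\hat f$ is supported in the ball, this change of variables and Plancherel's theorem in $(t,x')$ give
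$$\sup_{x_1}\int_{\R\times\R^{d-1}}|(S(t)f)(x-tv)|^2\,dt\,dx'\lesssim|v|^{-1}\|f\|_{L^2}^2.$$
Integrate over an $x_1$-interval of length $O(R)$, and use $\sum_j\|f_{n,j}\|_{L^2}^2\lesssim1$. Combined with the bound $\|u^{(n)}(t)\|_{L^2}\lesssim2^{-n}$, this yields
$$\|u^{(n)}(t,x-tv)\|_{L^2(Q)}^2\lesssim\min\{R|v|^{-1},\ 4^{-n}N^\beta R\}\sim RN^{\beta-1}\min\{1,4^{-n}N\}.$$
Taking square roots and summing in $n$, we obtain \eqref{box} with $u$ in place of $u^*$. The bound is uniform in the position of $Q$, so it also holds for $u^*$.

\emph{Step 3: reduction to unit frequency cubes.} For $\xi_0\in\Z^d$, let $g_{\xi_0}$ be the Fourier restriction of $g$ to $\xi_0+[0,1)^d$. Take a Schwartz function $\zeta$ with $|\zeta|\geq1$ on $[0,1]^d$ and with $\hat\zeta$ compactly supported. For fixed $j\in\Z^d$, the functions $\zeta(\cdot-j)g_{\xi_0}$ have boundedly overlapping Fourier supports. Therefore, by \eqref{slow}, at each time,
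\begin{equation}\label{cubes}
\begin{aligned}
\int W|g|^2dx&\lesssim\sum_jW(t,j)\|\zeta(\cdot-j)g\|_{L^2}^2\\
&\lesssim\sum_{j,\xi_0}W(t,j)\|\zeta(\cdot-j)g_{\xi_0}\|_{L^2}^2\lesssim\sum_{\xi_0}\int W|g_{\xi_0}|^2dx.
\end{aligned}
\end{equation}

\emph{Step 4: one cube.} Fix $|\xi_0|\sim N$ and set
$$v=\nabla\omega(\xi_0),\quad\phi(\eta)=\omega(\xi_0+\eta)-\omega(\xi_0)-v\cdot\eta,\quad\tilde W(t,x)=W(t,x-tv).$$
Let $\chi\in C_c^\infty$ be real and equal to $1$ on $[0,1]^d$, and let $\mathcal Ag=\tilde W^{1/2}e^{it\phi(D)}\chi(D)g$. Changing to the moving frame, we find
$$\iint W|S(t)f_{\xi_0}|^2\leq\|\mathcal A\|_{L^2_x\to L^2_{t,x}}^2\|f_{\xi_0}\|_{L^2}^2.$$
We have $\mathcal A\mathcal A^*G=\tilde W^{1/2}\,\mathcal K*(\tilde W^{1/2}G)$, where the convolution is in space-time and
$$\mathcal K(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\eta+t\phi(\eta))}\chi(\eta)^2\,d\eta.$$
For $R=1,2,4,\dots$, let $\mathcal K_R$ be the restriction of $\mathcal K$ to $\{R\leq1+N^{-\beta}|t|<2R\}$. Let $\mathcal T_R$ be the corresponding part of $\mathcal A\mathcal A^*$.

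The Hessian of $\omega$ has eigenvalues $\alpha|\xi|^{-\beta}$ and $\alpha(\alpha-1)|\xi|^{-\beta}$. Hence $N^\beta\phi$ is uniformly convex and bounded in $C^\infty$ on a ball containing the support of $\chi$. Stationary phase for $|x|\lesssim R$, and integration by parts for $|x|\gg R$, give
$$|\mathcal K_R(t,x)|\lesssim_LR^{-d/2}\la x/R\ra^{-L}\quad\text{for every }L.$$
By Plancherel's theorem in $x$ and Young's inequality in $t$, convolution with $\mathcal K_R$ has norm $O(N^\beta R)$ on $L^2_{t,x}$.

Tile space-time by the boxes $Q_{i,j}=N^\beta R\,(i+[0,1))\times R\,(j+[0,1)^d)$, where $(i,j)\in\Z\times\Z^d$. Put $\theta=\ell/2\in(0,1]$ and $\frac1h=\frac{1-\theta}2$. The operator $G\mapsto\mathbf 1_{Q_{i,j}}\mathcal K_R*(\mathbf 1_{Q_{i',j'}}G)$ vanishes unless $|i-i'|\leq3$. Interpolating its $L^2\to L^2$ and $L^1\to L^\infty$ bounds, we see that its $L^{h'}\to L^h$ norm is at most a constant times
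$$(N^\beta R)^{1-\theta}R^{-d\theta/2}\la j-j'\ra^{-L\theta}.$$
On the other hand, \eqref{box} gives
$$\|\tilde W^{1/2}\|_{L^{2/\theta}(Q_{i,j})}^2=\|u^*(t,x-tv)\|_{L^2(Q_{i,j})}^\ell\lesssim(RN^{\beta-1})^\theta(\log N)^2.$$
Since $\frac12=\frac1h+\frac\theta2$, H\"older's inequality and Schur's test, with $L\theta>d$, show that
\begin{align*}
\|\mathcal T_R\|_{L^2\to L^2}&\lesssim(N^\beta R)^{1-\theta}R^{-d\theta/2}(RN^{\beta-1})^\theta(\log N)^2\\
&=N^{\beta-\frac\ell2}R^{1-\frac{d\ell}4}(\log N)^2.
\end{align*}
The sum over $R$ converges because $\ell>\frac4d$. The power of $N$ is negative because $\ell>2\beta$. Together with \eqref{cubes}, this gives $\delta_1>0$ such that
\begin{equation}\label{free}
\big\||u|^{\ell/2}S(t)f\big\|_{L^2_{t,x}}\lesssim N^{-\delta_1}\|f\|_{L^2}
\end{equation}
whenever $\hat f$ is supported in $\{N/2\leq|\xi|\leq2N\}$.

\emph{Step 5: transfer to $V$.} Apply \eqref{free} to each step of $w^{(n)}$ and sum the squares. This gives $\||u|^{\ell/2}w^{(n)}\|_{L^2_{t,x}}\lesssim N^{-\delta_1}$. Use this bound for $n\leq C\log N$, and \eqref{crude} for larger $n$. We conclude that $\||u|^{\ell/2}w\|_{L^2_{t,x}}\lesssim N^{-\delta_1}\log N$.
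\end{proof}

We will work in one of two settings. In both, $s$ satisfies \eqref{R}.

\smallskip
\noindent\textbf{(S)} Here $s>s_*$ and $T\leq1$. Fix $\kappa\in(0,1]$ such that $s-\kappa>s_*$ and, unless $p$ is an odd integer, $s+m\kappa<p$. By \eqref{sstar}, we can fix $\ell>\max\{m,m_*\}$ with $\frac d2-\frac\alpha\ell<s-\kappa$. Put $\lambda_K=T^{\frac1m-\frac1\ell}K^s$.

\smallskip
\noindent\textbf{(C)} Here the hypotheses of Theorem \ref{crit} hold, $s=s_c$ and $T\leq\infty$. Put $\kappa=0$ and $\lambda_K=\min\{1,TK^\alpha\}^{\frac1{2m}}K^s$.

\smallskip
\noindent In either setting, define
$$\|u\|_Z=\sup_K\lambda_K\|u_K\|_V,\qquad\|u\|_{Z'}=\sup_KK^{-\kappa}\lambda_K\|u_K\|_V.$$
Then $\|u\|_{Z'}\leq\|u\|_Z\leq\|u\|_{Y^s}$.

\begin{corollary}\label{prod}
In either setting, for $0\leq j\leq m$,
\begin{equation}\label{product}
\big\||u|^j|\tilde u|^{m-j}w\big\|_{\cN}\lesssim\|u\|_{Z'}^j\|\tilde u\|_{Z'}^{m-j}\|w\|_{Y^0}.
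\end{equation}
\end{corollary}

\begin{proof}
By H\"older's inequality for the measure $|w||z|\,dx\,dt$, it suffices to treat $j=m$.

Suppose first that $d$, $\sigma$ and $\ell$ are as in Proposition \ref{key}, and let $B=\sup_KK^{\frac d2-\frac\alpha\ell}\|u_K\|_V$. The Cauchy--Schwarz inequality gives
$$\iint|u_K|^\ell|w_M||z_N|\lesssim B^\ell\big(\gamma(K,M)\gamma(K,N)\big)^{\delta/2}\|w_M\|_V\|z_N\|_V.$$
We have $\gamma(K,M)\gamma(K,N)\leq\gamma(M,N)^{1/2}\gamma(K,N)^{1/2}$. The $L^\ell$ quasi-norm for the measure $|w_M||z_N|\,dx\,dt$ is subadditive once raised to the power $\min\{1,\ell\}$. We can therefore sum in $K$ and get
$$\iint|u|^\ell|w_M||z_N|\lesssim B^\ell\gamma(M,N)^{\delta/4}\|w_M\|_V\|z_N\|_V.$$
By Schur's test,
\begin{equation}\label{ell}
\iint|u|^\ell|w||z|\lesssim B^\ell\|w\|_{Y^0}\|z\|_{Y^0}.
\end{equation}

In setting (S), we deduce \eqref{ell} with $B=\sup_KK^{s-\kappa}\|u_K\|_V$ when $d\geq3$ and $\sigma>\frac12$. For all other $d$ and $\sigma$, we have $\ell>m_*=\max\{2,\frac4d\}$. Then \eqref{strV} gives $\|u\|_{L^\ell_tL^\infty_x}\lesssim B$, and \eqref{ell} holds again. Since $\iint|w||z|\lesssim T\|w\|_{Y^0}\|z\|_{Y^0}$, H\"older's inequality now gives \eqref{product}.

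In setting (C), write $u=u'+u''$, where $u'=\sum_{TK^\alpha<1}u_K$. To $u''$ we apply \eqref{ell} with $\ell=m$; here $B\lesssim\|u\|_{Z'}$. If $u'\neq0$, then $T<1$, and Bernstein's inequality gives
$$T^{1/m}\|u'\|_{L^\infty_{t,x}}\lesssim\sum_{TK^\alpha<1}(TK^\alpha)^{1/m}K^{s_c}\|u_K\|_V\lesssim\|u\|_{Z'}.$$
This controls the contribution of $u'$.
\end{proof}

\section{Local Well-posedness}

We construct solutions in both settings at once, and then study the dependence on the data in each case.

\subsection{Nonlinear estimates and existence}
Let $u,\tilde u\in Y^s$. Testing \eqref{product} with $w=z=u$ shows that $u\in L^{p+1}(I\times\R^d)$. Hence Lemma \ref{duh} applies to $F(u)$. Since $|F(u)-F(\tilde u)|\lesssim(|u|^m+|\tilde u|^m)|u-\tilde u|$, we obtain
\begin{equation}\label{lip}
\|\cI F(u)-\cI F(\tilde u)\|_{Y^0}\lesssim(\|u\|_Z+\|\tilde u\|_Z)^m\|u-\tilde u\|_{Y^0}.
\end{equation}
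Below, $F^{(j)}$ is the $j$-th derivative of $F$ as a map of $\R^2$, and $m'=\min\{1,m\}$.

\begin{lemma}[Linearization]\label{para}
There is $\delta\in(0,s]$ with the following property. For $u\in Y^s$, put
$$c_N(u)=\sum_K\gamma(K,N)^\delta K^s\|u_K\|_V.$$
Then, for $N\geq2$, we have $P_NF(u)=F'(u)u_N+\mathcal R_N(u)$, where
$$\|\mathcal R_N(u)\|_{\cN}\lesssim N^{-s-m'\kappa}\|u\|_Z^m\,c_N(u).$$
\end{lemma}

\begin{proof}
Write $P_Nf(x)=\int k(y)f(x-y/N)\,dy$. Here $k$ is a real Schwartz function, and $\hat k$ is supported in $\{\frac12\leq|\xi|\leq2\}$. Let $\Delta_y=u(t,x-y/N)-u(t,x)$. Then
\begin{equation}\label{delta}
\|P_K\Delta_y\|_V\lesssim\la y\ra\min\{1,K/N\}\|u_K\|_V,\qquad\|\Delta_y\|_{Z'}\lesssim\la y\ra N^{-\kappa}\|u\|_Z.
\end{equation}

If $p$ is an odd integer, let $n=p$. Otherwise, let $n$ be the integer with $n<p\leq n+1$; then $F^{(n)}$ is globally H\"older continuous of order $p-n$. By Taylor's formula,
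$$F(u+\Delta_y)=F(u)+F'(u)\Delta_y+\sum_{j=2}^n\frac1{j!}F^{(j)}(u)\Delta_y^j+E_y.$$
Here $|F^{(j)}(u)|\lesssim|u|^{p-j}$ and $|E_y|\lesssim|\Delta_y|^p$, and $E_y=0$ if $p$ is an odd integer. Integrate against $k(y)$. The first term disappears and the second gives $F'(u)u_N$. We estimate the other terms.

\emph{The terms with $2\leq j\leq n$.} Split $\Delta_y=\Delta_y^{\rm lo}+\Delta_y^{\rm hi}$, where $\Delta_y^{\rm lo}=\psi(8nD/N)\Delta_y$. For fixed $(t,x)$, the function $y\mapsto F^{(j)}(u)(\Delta_y^{\rm lo})^j$ is bounded and has frequencies of size at most $\frac14$. Its integral against $k$ therefore vanishes. What remains of $F^{(j)}(u)\Delta_y^j$ is bounded by a constant times
$$|u|^{p-j}\big(|\Delta_y|^{j-1}+|\Delta_y^{\rm hi}|^{j-1}\big)|\Delta_y^{\rm hi}|.$$
By \eqref{product} and \eqref{delta}, the $\cN$ norm of this expression is
$$\lesssim\la y\ra^{j-1}N^{-\kappa}\|u\|_Z^m\sum_{K\gtrsim N}\|u_K\|_V\lesssim\la y\ra^{j-1}N^{-s-\kappa}\|u\|_Z^m\,c_N(u).$$

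\emph{The term $E_y$.} We may assume that $p$ is not an odd integer, so that $b=(s+m\kappa)/p\in(0,1)$. Take $\delta\leq\min\{b,1-b\}$, and let $\|z\|_{Y^0}\leq1$. We use Minkowski's inequality in $L^p(|z|\,dx\,dt)$, followed by \eqref{product} and \eqref{delta}:
\begin{align*}
\Big(\iint|\Delta_y|^p|z|\Big)^{1/p}&\lesssim\sum_K\big(\|P_K\Delta_y\|_{Z'}^m\|P_K\Delta_y\|_{Y^0}\big)^{1/p}\\
&\lesssim\la y\ra\|u\|_Z^{m/p}\sum_K\min\{1,K/N\}K^{-b}\big(K^s\|u_K\|_V\big)^{1/p}\\
&\lesssim\la y\ra\|u\|_Z^{m/p}N^{-b}\sum_K\gamma(K,N)^\delta\big(K^s\|u_K\|_V\big)^{1/p}.
\end{align*}
By H\"older's inequality, the last sum is $\lesssim c_N(u)^{1/p}$. Thus
$$\|E_y\|_{\cN}\lesssim\la y\ra^pN^{-s-m\kappa}\|u\|_Z^m\,c_N(u).$$
Integrating these bounds against $|k(y)|$ proves the lemma.
\end{proof}

Combining Lemmas \ref{duh} and \ref{para} with \eqref{product}, we get
\begin{equation}\label{tame}
N^s\|P_N\cI F(u)\|_V\lesssim\|u\|_Z^m\,c_N(u)\qquad(N\geq1).
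\end{equation}
For $N=1$, this follows from \eqref{lip} with $\tilde u=0$, because $\|u\|_{Y^0}\leq c_1(u)$.

To $u_0\in H^s$ we attach the quantities
$$e_N=\sum_K\gamma(K,N)^{\delta/2}K^s\|P_Ku_0\|_{L^2},\qquad\epsilon(T,u_0)=\sup_N\lambda_NN^{-s}e_N.$$
They satisfy $\|e\|_{\ell^2}\sim\|u_0\|_{H^s}$ and $e_K\leq\gamma(K,N)^{-\delta/2}e_N$.

\begin{proposition}[Existence and uniqueness]\label{exist}
There is $\epsilon_0>0$ such that, if $\epsilon=\epsilon(T,u_0)\leq\epsilon_0$, then $\NLS$ has a unique solution in $Y^s(I)$. It belongs to $C(I;H^s)$ and satisfies
$$N^s\|u_N\|_V\leq2e_N,\qquad\|u\|_Z\leq2\epsilon,\qquad\|u-S(t)u_0\|_{Y^s}\lesssim\epsilon^m\|u_0\|_{H^s}.$$
Any two such solutions satisfy $\|u-\tilde u\|_{Y^0}\lesssim\|u_0-\tilde u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
The set $\mathcal B=\{u:N^s\|u_N\|_V\leq2e_N\text{ for all }N\}$ is closed in $Y^0$. For $u\in\mathcal B$, we have $\|u\|_Z\leq2\epsilon$ and $c_N(u)\lesssim e_N$. If $\epsilon_0$ is small, then \eqref{tame} shows that $u\mapsto S(t)u_0+i\mu\cI F(u)$ maps $\mathcal B$ to itself, and \eqref{lip} shows that this map is a contraction in $Y^0$. The stated bounds for the fixed point follow from the same two estimates. Each $u_N$ is continuous in time, and $\sum u_N$ converges uniformly in $H^s$. Hence $u\in C(I;H^s)$.

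For any $u\in Y^s(I)$, the $Z$ norm of $u$ on $[t_0,t_0+\tau)$ tends to $0$ as $\tau\to0$. In setting (C), this is because $K^s\|u_K\|_V\to0$ as $K\to\infty$. So, by \eqref{lip}, two solutions in $Y^s(I)$ that agree at time $t_0$ also agree for a short time afterwards. Both are continuous in $L^2$, and uniqueness follows.
\end{proof}

\subsection{Subcritical cases}

\begin{proof}[Proof of Theorem \ref{sub}]
In setting (S), we have $\epsilon(T,u_0)\lesssim T^{\frac1m-\frac1\ell}\|u_0\|_{H^s}$. For small $T=T(R)$, Proposition \ref{exist} gives existence, uniqueness and \eqref{pth}.

Let $h=u-\tilde u$ be the difference of two solutions with data in the ball, and let $\varrho=\|h(0)\|_{H^s}$. Then $\|h\|_{Y^0}\lesssim\varrho$. Interpolating with $\|h\|_{Y^s}\lesssim R$, we get $\|h\|_{Z'}\lesssim_R\varrho^{\kappa/s}$. For $N\geq2$,
$$P_N(F(u)-F(\tilde u))=F'(u)h_N+(F'(u)-F'(\tilde u))\tilde u_N+\mathcal R_N(u)-\mathcal R_N(\tilde u),$$
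and $|F'(u)-F'(\tilde u)|\lesssim|h|^{m'}(|u|+|\tilde u|)^{m-m'}$.

Fix $N_0\geq1$. For $N>N_0$, use this identity with \eqref{product} and Lemmas \ref{duh} and \ref{para}. For $N\leq N_0$, use the $Y^0$ bound. The result is
$$\|h\|_{Y^s}\leq C\epsilon_0^m\|h\|_{Y^s}+C_R\big(N_0^s\varrho+\varrho^{m'\kappa/s}+N_0^{-m'\kappa}\big),$$
with $C$ independent of $R$. If $\epsilon_0$ was chosen small enough, the first term on the right can be absorbed. For $0<\varrho\leq1$, the choice $N_0=\varrho^{-1/(2s)}$ gives H\"older continuity.
\end{proof}

\subsection{Scaling-critical cases}

\begin{proof}[Proof of Theorem \ref{crit}]
In setting (C), $\epsilon(T,\cdot)$ is a seminorm bounded by $C\|\cdot\|_{H^{s_c}}$, uniformly in $T$. Since $e_N\to0$, we also have $\epsilon(T,u_0)\to0$ as $T\to0$ for each fixed $u_0$. Thus Proposition \ref{exist} applies, with a single $T$, on a neighborhood of any given datum.

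Suppose that $u_0^j\to u_0$ within this neighborhood. The solutions $u^j$ converge to $u$ in $Y^0$. The sequences $(e_N^j)_N$ converge in $\ell^2$, so the tails $\sum_{N>N_0}N^{2s_c}\|u_N^j\|_V^2$ tend to $0$ as $N_0\to\infty$, uniformly in $j$. Hence $u^j\to u$ in $Y^{s_c}$.
\end{proof}

\section{Small Data Scattering}

\begin{proof}[Proof of Theorem \ref{scat}]
The scaling $u\mapsto\lambda^{\alpha/m}u(\lambda^\alpha t,\lambda x)$ preserves the equation and the $\dot H^{s_c}$ norm of the data. It multiplies their $L^2$ norm by $\lambda^{-s_c}$, and $s_c>0$. Taking $\lambda$ large and dyadic, we may assume that $\|u_0\|_{H^{s_c}}\lesssim\varepsilon$.

Proposition \ref{exist} then applies with $T=\infty$, so $u\in Y^{s_c}([0,\infty))$. Each $S(-t)u_N(t)$ has finite quadratic variation, and so it converges in $L^2$ as $t\to\infty$. Since $\sum N^{2s_c}\|u_N\|_V^2<\infty$, the function $S(-t)u(t)$ converges in $H^{s_c}$. For negative times, apply the same argument to the solution $\bar u(-t)$.
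\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
Here $s_c=\sigma<p$ and $m=\frac{2\alpha}{d-\alpha}$. The inequality $m>2\beta$ is equivalent to $\alpha^2-(d+3)\alpha+2d<0$, that is, to $\sigma>\sigma_d$. The quadratic is positive at $\alpha=\frac{2d}{d+2}>1$ and negative at $\alpha=2$, so $\frac d{d+2}<\sigma_d<1$. Therefore $\sigma>\sigma_d$ also implies $m>\frac4d$, and Theorems \ref{crit} and \ref{scat} apply. If $\sigma<\sigma_d$, then $m<\min\{2,2\beta\}\leq m_*$, and hence $s_c<s_*$.
\end{proof}

\section{Ill-posedness}

Both negative results are built from wave packets. Let $|\xi_0|=N\geq1$ and $v=\nabla\omega(\xi_0)$. Then
\begin{equation}\label{taylor}
|\omega(\xi_0+\zeta)-\omega(\xi_0)-v\cdot\zeta|\lesssim N^{-\beta}|\zeta|^2\qquad\text{for all }\zeta\in\R^d.
\end{equation}
For $|\zeta|\leq N/2$, this is Taylor's formula. For larger $\zeta$, each term on the left obeys the bound separately.

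Fix a Schwartz function $\varphi$ with $\|\varphi\|_{L^2}=1$ such that $\hat\varphi\geq0$ is supported in the unit ball. For $0<\rho\leq N/2$, let
$$g_{N,\rho}(x)=\rho^{d/2}e^{i\xi_0\cdot x}\varphi(\rho x).$$
Then $\|g_{N,\rho}\|_{H^s}\sim N^s$ for every real $s$. Moreover,
\begin{equation}\label{packet}
|S(t)g_{N,\rho}(x)|\gtrsim\rho^{d/2}\quad\text{if }|t|\leq cN^\beta\rho^{-2}\text{ and }|x+tv|\leq c\rho^{-1}.
\end{equation}
Indeed, by \eqref{taylor}, on this set the phase in the Fourier integral stays within $1$ of its value at $\xi_0$.

\subsection{The first iterate}

\begin{proof}[Proof of Theorem \ref{ill1}]
Let $\mathcal D(f)=\int_0^TS(-t)F(S(t)f)\,dt$. Assume that $\|\mathcal D(f)\|_{H^s}\lesssim\|f\|_{H^s}^p$ for all Schwartz $f$. We will show that $s\geq s_*$. Constants may now depend on $T$.

For complex numbers $a$ and $b$, we have $\operatorname{Re}[(F'(a)b)\bar b]\geq|a|^m|b|^2$. Therefore
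$$\operatorname{Re}\big[(F(a+b)-F(a))\bar b\big]\geq|b|^2\int_0^1|a+\tau b|^m\,d\tau\gtrsim|a|^m|b|^2.$$
Let $g=g_{N,\rho}$ and $\lambda=\|f\|_{H^s}/\|g\|_{H^s}$. Pairing $\mathcal D(f+\lambda g)-\mathcal D(f)$ with $\lambda g$ gives
$$\lambda^2\iint|S(t)f|^m|S(t)g|^2\lesssim\lambda\|f\|_{H^s}^p\|g\|_{H^{-s}}.$$
Since $\|g\|_{H^s}\|g\|_{H^{-s}}\sim1$, we conclude that
\begin{equation}\label{nec}
\iint|S(t)f|^m|S(t)g_{N,\rho}|^2\lesssim\|f\|_{H^s}^m.
\end{equation}
We test \eqref{nec} in three ways, each time letting $N\to\infty$.

\emph{Scaling.} Take $\rho=N/2$ and $f=g_{N,\rho}$. By \eqref{packet}, $N^{\frac{dm}2-\alpha}\lesssim N^{sm}$. Hence $s\geq s_c$.

\emph{One long packet.} Take $\rho=N^{\beta/2}$ and $f=g_{N,\rho}$. Now \eqref{packet} holds for a time of order one, so $\rho^{dm/2}\lesssim N^{sm}$. Hence $s\geq\frac{d\beta}4=s_g$.

\emph{Repeated focusing.} If $m\geq2$, then $s_h\leq s_c$ and we are done. So let $m<2$, and keep $\rho=N^{\beta/2}$. The tube
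$$\Theta=\{0\leq t\leq\min\{c,T\},\ |x+tv|\leq c\rho^{-1}\}$$
satisfies $\iint_\Theta|S(t)g_{N,\rho}|^2\gtrsim1$. The packet $f_0=g_{2\rho,\rho}$ has speed comparable to $\rho^{\alpha-1}$. By \eqref{packet}, $|S(t)f_0|\gtrsim\rho^{d/2}$ on a box $\{|t|\leq c'\rho^{-\alpha},\ |x|\leq c'\rho^{-1}\}$. We can cover $\Theta$ by $J$ translates of this box, centered at points $(t_j,x_j)$, where
$$J\lesssim\rho^\alpha+\rho|v|\sim\rho^\alpha+\rho^{\alpha/\beta}\sim\rho^{\alpha/\min\{1,\beta\}}.$$
Let
$$f=\sum_{j=1}^J\varepsilon_j\,S(-t_j)f_0(\cdot-x_j),$$
with independent random signs $\varepsilon_j$. This is a Schwartz function, since $\hat f_0$ vanishes near the origin. By Khintchine's inequality, $\mathbb E|S(t)f(x)|^m\gtrsim\rho^{dm/2}$ at every point of $\Theta$. Also,
$$\mathbb E\|f\|_{H^s}^m\leq\big(\mathbb E\|f\|_{H^s}^2\big)^{m/2}\lesssim(J\rho^{2s})^{m/2}.$$
Taking expectations in \eqref{nec}, we get $\rho^{d/2}\lesssim J^{1/2}\rho^s$. Hence $s\geq s_h$. This proves the first assertion.

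For the second assertion, we may assume that $T\leq1$. We work in setting (S) at regularity $s_1$. Fix a Schwartz function $f$, and let $u^\varepsilon$ be the solution with data $\varepsilon f$, for small $\varepsilon>0$. Proposition \ref{exist} gives $\|u^\varepsilon\|_Z\lesssim_f\varepsilon$ and $\|u^\varepsilon-\varepsilon S(t)f\|_{Y^0}\lesssim_f\varepsilon^p$. Then \eqref{lip} gives
$$\big\|\varepsilon^{-p}(u^\varepsilon-\varepsilon S(t)f)-i\mu\,\cI F(S(\cdot)f)\big\|_{Y^0}\lesssim_f\varepsilon^m.$$
If \eqref{pth} held for all small $\varepsilon$, then lower semicontinuity of the $H^s$ norm would give $\|\cI F(S(\cdot)f)(T/2)\|_{H^s}\leq C\|f\|_{H^s}^p$. By the first assertion, this is false for some $f$.
\end{proof}

\subsection{Failure of uniform continuity}
Fix $k>\frac d2$, with $k<p$ unless $p$ is an odd integer. We use the classical estimate
\begin{equation}\label{moser}
\|F(\phi)\|_{H^k}\lesssim\|\phi\|_{L^\infty}^m\|\phi\|_{H^k};
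\end{equation}
see \cite[Section 5.4]{RS}. It also follows from the proof of Lemma \ref{para} with $\kappa=0$, on replacing $Z$ and $Z'$ by $L^\infty$, and $V$, $Y^0$ and $\cN$ by $L^2$.

Let $L$ be a Fourier multiplier with real symbol, and consider
\begin{equation}\label{small}
i\partial_\tau\phi+L\phi+\mu F(\phi)=0,\qquad\phi(0)=a\varphi,\quad1\leq a\leq2.
\end{equation}
By \eqref{moser}, the Duhamel map is a contraction for short times on a ball of $L^\infty_\tau H^k$ with the $L^\infty_\tau L^2$ metric. So \eqref{small} has a unique solution, continuous in $H^k$, which persists as long as its $H^k$ norm stays bounded. For $L=0$, the solution is
$$\phi^a(\tau)=a\varphi\,e^{i\mu\tau|a\varphi|^m}.$$

\begin{lemma}[Small dispersion analysis]\label{disp}
Let $\Lambda\geq1$ and $b=\min\{1,k/2\}$. Suppose that $|L(\eta)|\leq\nu|\eta|^2$, where $\nu$ is small enough depending on $\Lambda$. Then $\phi$ exists on $[0,\Lambda]$, and
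$$\sup_{0\leq\tau\leq\Lambda}\|\phi(\tau)-\phi^a(\tau)\|_{L^2}\leq C_\Lambda\nu^b.$$
\end{lemma}

\begin{proof}
Consider an interval $[0,\tau_0]\subset[0,\Lambda]$ on which $\|\phi\|_{L^\infty}\leq2\|\varphi\|_{L^\infty}+1$. By \eqref{moser} and Gronwall's inequality, both $\phi$ and $\phi^a$ are bounded by $C_\Lambda$ in $H^k$ there. For $|\tau|\leq\Lambda$, we have $\|(e^{i\tau L}-1)g\|_{L^2}\lesssim(\Lambda\nu)^b\|g\|_{H^k}$. Duhamel's formula therefore gives
$$\Big\|\phi(\tau)-a\varphi-i\mu\int_0^\tau F(\phi)\,d\tau'\Big\|_{L^2}\leq C_\Lambda\nu^b.$$
The same expression vanishes for $\phi^a$. A second use of Gronwall's inequality proves the $L^2$ bound on $[0,\tau_0]$. Interpolating with the $H^k$ bound, we find that $\|\phi-\phi^a\|_{L^\infty}\leq\frac12$ on this interval if $\nu$ is small. This improves the assumed $L^\infty$ bound, and a continuity argument completes the proof.
\end{proof}

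\begin{proof}[Proof of Theorem \ref{ill2}]
Let $A>0$ and
$$L(\eta)=A^{-m}\big(\omega(\xi_0+\rho\eta)-\omega(\xi_0)-\rho\,v\cdot\eta\big).$$
If $\phi$ solves \eqref{small}, then
\begin{equation}\label{ansatz}
u(t,x)=A\,e^{i(\xi_0\cdot x+t\omega(\xi_0))}\phi\big(A^mt,\rho(x+tv)\big)
\end{equation}
solves $\NLS$ exactly. By \eqref{taylor}, we may take $\nu=CA^{-m}N^{-\beta}\rho^2$ in Lemma \ref{disp}.

Set $\rho=N^\vartheta$ and $A=c_1R\,N^{-s}\rho^{d/2}$, where $c_1$ is a small constant. We choose $\vartheta\in(0,1)$ such that
$$\frac{d\vartheta}2>s,\qquad m\Big(s-\frac{d\vartheta}2\Big)+2\vartheta-\beta<0.$$
If $s<s_g$, the value $\vartheta=\beta/2$ works. If $s<s_c$, any $\vartheta$ close enough to $1$ works. As $N\to\infty$, we then have $A\to\infty$, $\nu\to0$ and $\rho/N\to0$.

Let $\phi$ and $\tilde\phi$ solve \eqref{small} with $a=1$ and $a=1+\Lambda^{-1}$, respectively. Let $u$ and $\tilde u$ be the corresponding solutions \eqref{ansatz}. Their data are $ac_1RN^{-s}g_{N,\rho}$, so
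$$\|u(0)\|_{H^s},\ \|\tilde u(0)\|_{H^s}\leq R,\qquad\|u(0)-\tilde u(0)\|_{H^s}\lesssim R/\Lambda.$$
By dominated convergence,
$$\lim_{\Lambda\to\infty}\|\phi^{1+1/\Lambda}(\Lambda)-\phi^1(\Lambda)\|_{L^2}=\big\|\varphi\,(e^{i\mu m|\varphi|^m}-1)\big\|_{L^2}=:3c_0>0.$$
For each large $\Lambda$, there is thus $M=M(\Lambda)$ such that the part of $\phi^{1+1/\Lambda}(\Lambda)-\phi^1(\Lambda)$ with frequencies $|\eta|\leq M$ has $L^2$ norm at least $2c_0$.

Now take $N$ large, depending on $\Lambda$ and $R$. By Lemma \ref{disp}, the corresponding part of $\tilde\phi(\Lambda)-\phi(\Lambda)$ has norm at least $c_0$. We may also assume that $\rho M\leq N/2$, so that \eqref{ansatz} moves these frequencies into the region $|\xi|\sim N$. At time $t=\Lambda A^{-m}$, we obtain
$$\|u(t)-\tilde u(t)\|_{H^s}\gtrsim c_0\,A\rho^{-d/2}N^s=c_0c_1R.$$
Finally, let $\Lambda=n\to\infty$, and choose $N=N_n$ so large that in addition $t_n=nA^{-m}\leq1/n$.
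\end{proof}

\end{document}
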